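\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\tcv}{\hat t_{\rm cv}}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Cross-validated regularization with an arbitrary norm:\\ optimal rates for Gaussian designs, failure for random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a seminorm $\Psi$ on $\R^d$, we study the procedure that selects $\lambda$ in
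$$
\argmin_{t\in\R^d}\Big(\frac1N\sum_{i=1}^N(Y_i-\inr{X_i,t})^2+\lambda\Psi(t)\Big)
$$
by $K$-fold cross-validation and then refits on the whole sample.

Suppose that the design is Gaussian, with any covariance, and that the noise is independent of it. We show that this procedure attains, up to an absolute constant, the complexity-dependent and sparsity-dependent rates that the small-ball method gives for a correctly calibrated $\lambda$, when those rates are below a small multiple of the noise level. There is no restriction on $d$, and the candidate values of $\lambda$ may be arbitrarily small. In particular, cross-validated trace-norm regularization estimates an $m\times T$ matrix of rank $s$ at the minimax rate $\sigma^2s(m+T)/N$ once $N\gtrsim s(m+T)$.

The result does not extend to subgaussian designs. For a design of independent signs, we construct a norm for which the calibrated estimator is consistent and the cross-validated one is not.
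\end{abstract}

\section{Introduction}

Let $X$ be a centred random vector in $\R^d$ with covariance $\Sigma$, and let $X_1,\dots,X_N$ be independent copies of $X$. One observes these vectors together with
$$
Y_i=\inr{X_i,t^*}+\xi_i,\qquad i\in[N]=\{1,\dots,N\},
$$
and wants to estimate $t^*$ with respect to $\|h\|_{L_2}=(\E\inr{X,h}^2)^{1/2}$. Prior beliefs about $t^*$ are expressed by a seminorm $\Psi$. For $I\subset[N]$ and $\lambda>0$ let
\begin{equation}\label{eq:rerm}
\hat t_{I,\lambda}\in\argmin_{t\in\R^d}\Big(\frac1{|I|}\sum_{i\in I}(Y_i-\inr{X_i,t})^2+\lambda\Psi(t)\Big),
\end{equation}
where the minimizer is chosen as a measurable function of the data in $I$.

Lecu\'e and Mendelson \cite{LM1,LM2} identified, for a general $\Psi$, values of $\lambda$ at which \eqref{eq:rerm} has an optimal or nearly optimal error. These values depend on the noise level and on $\Sigma$, which are usually unknown. In practice $\lambda$ is most often chosen as follows.

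\begin{Definition}
Let $I_1,\dots,I_K$ be a partition of $[N]$, put $J_k=[N]\setminus I_k$, and let $\Lambda\subset(0,\infty)$ be finite. Set
$$
{\rm CV}(\lambda)=\frac1N\sum_{k=1}^K\sum_{i\in I_k}\big(Y_i-\inr{X_i,\hat t_{J_k,\lambda}}\big)^2,\qquad \hat\lambda\in\argmin_{\lambda\in\Lambda}{\rm CV}(\lambda).
$$
The cross-validated estimator is $\tcv=\hat t_{[N],\hat\lambda}$.
\end{Definition}

We call $J_1,\dots,J_K$ the training sets. Our positive results hold in the following setting.

\begin{Assumption}\label{ass}
\leavevmode
\begin{itemize}
\item $X$ is Gaussian, and $\Sigma$ is arbitrary.
\item $\xi=(\xi_i)_{i=1}^N$ is a fixed nonzero vector, and $\sigma^2=N^{-1}\sum_i\xi_i^2$.
\item The proportions $\pi_k=|I_k|/N$ satisfy $1/(2K)\le\pi_k\le2/3$.
\end{itemize}
\end{Assumption}

Random noise and random folds that are independent of the design are covered by conditioning. Thus the $\xi_i$ may be heavy-tailed, dependent or not centred.

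\subsection{Averaging vs.\ refitting}

The criterion ${\rm CV}$ evaluates the estimators $\hat t_{J_k,\lambda}$, and it is well understood that they perform well at $\lambda=\hat\lambda$. But $\tcv$ is none of them, and its error is never evaluated.

Several works avoid this gap by changing the last step. Lecu\'e and Mitchell \cite{LMi} proved general oracle inequalities for combinations of the training-set estimators, such as their average. Hamidi and Bayati \cite{HB} obtained tight bounds for such an average in trace-norm regularization, and noted that practitioners often refit instead. Chatterjee and Jafarov \cite{CJ} and Chaudhuri and Chatterjee \cite{CC} add a second selection step, and \cite{CJ} explicitly asks for a result about the version that is actually used.

The results on refitting that we know of concern the LASSO and its close relatives. Homrighausen and McDonald \cite{HM} proved risk consistency for restricted candidate sets. Miolane and Montanari \cite{MM} treated i.i.d.\ Gaussian designs with $d$ proportional to $N$. The closest work is that of Chetverikov, Liao and Chernozhukov \cite{CLC}. For the $\ell_1$ norm, and for designs that need not be Gaussian, they reach the sparse rate up to logarithmic factors, the loss being $\sqrt{\log(dN)}$ when the noise is Gaussian.

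As explained in \cite{CLC}, the difficulty is that $\hat\lambda$ is typically too small for the standard theory to apply. Their remedy is to show, by the degrees-of-freedom formula, that a LASSO estimator with a small error is sparse. Nothing of this kind holds for a general norm: an estimator may interpolate the noise and still have a small error \cite{BLLT,KZSS}. We are not aware of a rate for $\tcv$ that covers general norms, or even the trace norm.

\subsection{The benchmark}

Put $\cB=\{t:\Psi(t)\le1\}$ and $\cE=\{t:\|t\|_{L_2}\le1\}$. For $S\subset\R^d$ let $\ell^*(S)=\E\sup_{t\in S}\inr{Z,t}$, where $Z\sim N(0,\Sigma)$. Throughout, $c_0$ is a small absolute constant that is fixed in the proof of Theorem~\ref{thm:main}.

\begin{Definition}
A pair $(\lambda_0,r)$ of positive numbers is admissible if, for $\rho=r/\lambda_0$,
\begin{equation}\label{eq:A1}
\sigma\,\ell^*(\rho\cB\cap\cE)\le c_0r\sqrt N
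\end{equation}
and
\begin{equation}\label{eq:A2}
\Psi(t^*+h)\ge\Psi(t^*)+\Psi(h)-\rho\,(\|h\|_{L_2}+r)\qquad\text{for every }h\in\R^d.
\end{equation}
\end{Definition}

Condition \eqref{eq:A1} is the calibration rule of \cite{LM2}, imposed at a single radius: the regularization term dominates the multiplier process on a localized $\Psi$-ball. Condition \eqref{eq:A2} holds whenever $2\lambda_0\Psi(t^*)\le r^2$, which gives complexity-dependent rates. It also holds when $t^*$ is sparse or has low rank, and then plays the role of the sparsity equation of \cite{LM1} or of decomposability \cite{NRWY}. For an admissible pair with $r\le c_0\sigma$, the estimator $\hat t_{[N],\lambda_0}$ has error $\lesssim r$; see Section~\ref{sec:large}.

\begin{Question}\label{q}
Suppose that $\Lambda$ contains an unknown $\lambda_0$ for which $(\lambda_0,r)$ is admissible. Is the error of $\tcv$ of order $r$, regardless of the norm and of the other elements of $\Lambda$?
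\end{Question}

\subsection{The method}

The argument of \cite{LM2} compares the quadratic, multiplier and regularization components of the excess loss. It shows that their sum is positive on the boundary of a localized set, and extends this along rays by convexity. Together with the optimality conditions, this comparison handles all $\lambda\ge\lambda_0$.

When $\lambda<\lambda_0$ the multiplier component may dominate, and the comparison has to be made for a different functional. If $e$ is the vector of residuals, then $\hat t_{I,\lambda}$ also minimizes a square-root objective with the effective parameter $\nu=|I|\lambda/(2|e|)$. This correspondence is known from \cite{BCW,OTH}. The use of Gordon's inequality for such objectives goes back to \cite{St,OTH}.

The new step is a comparison of the effective parameters of two samples at the same $\lambda$. A small error on a training set forces its effective parameter to be large. The effective parameter of the whole sample may be smaller, but we show that it cannot be smaller by enough to matter.

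\subsection{The main results}

\begin{Theorem}\label{thm:main}
There are absolute constants $c_0,c_1,c_2$ with the following property. Let Assumption~\ref{ass} hold, let $\Psi$ be any seminorm, and let $x\ge\log(eK|\Lambda|)$. Suppose that $\lambda_0\in\Lambda$, that $(\lambda_0,r)$ is admissible, and that
\begin{equation}\label{eq:range}
c_0^{-1}\sigma\sqrt{Kx/N}\le r\le c_0\sigma.
\end{equation}
Then, with probability at least $1-c_1e^{-x}$,
$$
\|\tcv-t^*\|_{L_2}\le c_2r.
$$
\end{Theorem}

The lower bound in \eqref{eq:range} is the price of selection. For fixed $K$ and a geometric grid whose range is polynomial in $N$, one may take $x\sim\log\log N$. In low-rank problems the upper bound is the usual requirement that $N$ exceed a multiple of the number of degrees of freedom. Examples are given in Section~\ref{sec:examples}.

The bounds of \cite{LM1,LM2} for a fixed $\lambda$ hold for all subgaussian designs. For cross-validation, the answer to Question~\ref{q} in that generality is negative.

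\begin{Theorem}\label{thm:signs}
Let $N$ be even and sufficiently large, let $K=2$ and $|I_1|=|I_2|$. Let the coordinates of $X$ and the $\xi_i$ be independent symmetric signs. There are a dimension $d$, a norm $\Psi$, a vector $t^*$, and a geometric grid $\Lambda$ of ratio $2$ and bounded cardinality, for which the following holds. Some $\lambda_0\in\Lambda$ is admissible with $r\sim N^{-1/4}$, and with probability at least $3/4$,
$$
\|\hat t_{[N],\lambda_0}-t^*\|_{L_2}\le2N^{-1/4}\qquad\text{but}\qquad\|\tcv-t^*\|_{L_2}\ge\frac1{100}.
$$
\end{Theorem}

Finally, some notation. The letters $c$ and $C$ denote positive absolute constants that may vary between occurrences. We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. The Euclidean norm of a vector is $|\cdot|$, and $B_2$ is the Euclidean unit ball. We often use Gaussian concentration: an $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $Lu$ with probability at most $e^{-u^2/2}$.

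\section{Proof of Theorem \ref{thm:main}}

By rescaling we may assume that $\sigma=1$. We may also assume that $X$ is a standard Gaussian vector. Indeed, pass to the variable $w=\Sigma^{1/2}t$ in the range of $\Sigma$ and to the seminorm $w\mapsto\min\{\Psi(t):\Sigma^{1/2}t=w\}$. Minimizers are mapped to minimizers, and \eqref{eq:A1} and \eqref{eq:A2} are preserved. The hypotheses now include
\begin{equation}\label{eq:hyp}
\ell^*(\rho\cB\cap B_2)\le c_0r\sqrt N,\qquad Kx\le c_0^2r^2N,\qquad r\le c_0.
\end{equation}
The constants $C$ below do not depend on $c_0$, which is taken small enough for finitely many inequalities to hold.

From here on, $I$ is either $[N]$ or a training set, and $n=|I|\ge N/3$. Let $G_I$ be the matrix with rows $(X_i)_{i\in I}$, put $\xi_I=(\xi_i)_{i\in I}$, and set
$$
h_{I,\lambda}=\hat t_{I,\lambda}-t^*,\qquad e_{I,\lambda}=\xi_I-G_Ih_{I,\lambda}.
$$
We write $G$ for $G_{[N]}$. The optimality condition for \eqref{eq:rerm} is
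\begin{equation}\label{eq:kkt}
\frac2nG_I^\top e_{I,\lambda}\in\lambda\,\partial\Psi(\hat t_{I,\lambda}).
\end{equation}
Call $I$ \emph{noisy} if $|\xi_I|/n\ge|\xi|/N$. The whole sample is noisy, and every noisy $I$ satisfies
\begin{equation}\label{eq:noisy}
|\xi_I|\ge\sqrt N/3\qquad\text{and}\qquad|\xi_I|^2\ge n/3.
\end{equation}

Theorem~\ref{thm:main} follows at once from two lemmas.

\begin{Lemma}\label{lem:select}
With probability at least $1-Ce^{-x}$, there is a noisy training set $J$ for which $|h_{J,\hat\lambda}|\le40r$.
\end{Lemma}

\begin{Lemma}\label{lem:refit}
With probability at least $1-Ce^{-x}$, the following holds for every $\lambda>0$ and every noisy training set $J$: if $|h_{J,\lambda}|\le40r$, then $|h_{[N],\lambda}|\le Cr$.
\end{Lemma}

\subsection{Parameters above $\lambda_0$}\label{sec:large}

Put $\|h\|_\rho=|h|+\Psi(h)/\rho$. The unit ball $S$ of this norm is contained in $\rho\cB\cap B_2$. We claim that with probability at least $1-Ce^{-x}$, for every $I$ and every $h$,
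\begin{equation}\label{eq:MQ}
\frac2n|\inr{\xi_I,G_Ih}|\le\frac r2\|h\|_\rho
\qquad\text{and}\qquad
\Big|\frac{|G_Ih|}{\sqrt n}-|h|\Big|\le\frac1{20}\|h\|_\rho.
\end{equation}
For the first bound, $G_I^\top\xi_I$ is distributed as $|\xi_I|g$ for a standard Gaussian vector $g$. With probability at least $1-e^{-2x}$,
$$
\sup_{h\in S}\inr{g,h}\le\ell^*(S)+2\sqrt x\le3c_0r\sqrt N,
$$
and $2|\xi_I|/n\le6/\sqrt N$. For the second bound we use \cite[Theorem 1.4]{LMPV}: if $S\subset B_2$, then with probability at least $1-e^{-u^2}$,
$$
\sup_{h\in S}\big||G_Ih|-\sqrt n|h|\big|\le C(\ell^*(S)+u).
$$
Take $u^2=2x$ and apply \eqref{eq:hyp}. The claim follows from a union bound over the $K+1\le e^x$ sets $I$. We work on this event from now on.

Let $\lambda\ge\lambda_0$ and $h=h_{I,\lambda}$. The regularized excess loss of the minimizer is not positive:
\begin{equation}\label{eq:basic}
\frac{|G_Ih|^2}n-\frac2n\inr{\xi_I,G_Ih}+\lambda\big(\Psi(t^*+h)-\Psi(t^*)\big)\le0.
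\end{equation}
By \eqref{eq:A2}, \eqref{eq:MQ} and $r=\lambda_0\rho\le\lambda\rho$,
\begin{equation}\label{eq:basic2}
\frac{|G_Ih|^2}n+\frac\lambda2\Psi(h)\le\frac32\lambda\rho\,(|h|+r).
\end{equation}
Hence $\Psi(h)\le3\rho(|h|+r)$. Using \eqref{eq:MQ} again,
\begin{equation}\label{eq:cone}
\|h\|_\rho\le4(|h|+r)\qquad\text{and}\qquad\frac{|G_Ih|}{\sqrt n}\ge\frac45|h|-\frac r5.
\end{equation}
If $\lambda=\lambda_0$ and $|h|\ge r$, then \eqref{eq:basic2} and \eqref{eq:cone} give $(3|h|/5)^2\le3r|h|$. Therefore
\begin{equation}\label{eq:oracle}
|h_{I,\lambda_0}|\le9r,\qquad \frac{|G_Ih_{I,\lambda_0}|}{\sqrt n}\le4r,\qquad\frac{|e_{I,\lambda_0}|^2}n\le\frac{|\xi_I|^2}n+10r^2.
\end{equation}
The last bound follows from \eqref{eq:basic}, because $\lambda_0(\Psi(t^*)-\Psi(t^*+h))\le r(|h|+r)$.

\begin{proof}[Proof of Lemma \ref{lem:select}]
The vector $h_{J_k,\lambda}$ is independent of the rows indexed by $I_k$. Applying those rows to it gives $|h_{J_k,\lambda}|g$, with $g$ standard Gaussian in $\R^{I_k}$. By \eqref{eq:hyp}, $|I_k|\ge x/(2c_0^4)$. Thus, with probability at least $1-4e^{-2x}$,
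$$
|I_k|/2\le|g|^2\le2|I_k|\qquad\text{and}\qquad|\inr{\xi_{I_k},g}|\le2\sqrt x\,|\xi_{I_k}|.
$$
Take a union bound over the $K|\Lambda|\le e^x$ pairs $(k,\lambda)$, and put $m(\lambda)^2=\sum_k\pi_k|h_{J_k,\lambda}|^2$. By the Cauchy--Schwarz inequality and $\pi_k\ge1/(2K)$, the cross terms in ${\rm CV}(\lambda)$ contribute at most $4\sqrt{2Kx/N}\,m(\lambda)\le r\,m(\lambda)$ in absolute value. So for every $\lambda\in\Lambda$,
$$
\tfrac12m(\lambda)^2-r\,m(\lambda)\le{\rm CV}(\lambda)-1\le2m(\lambda)^2+r\,m(\lambda).
$$
Since $m(\lambda_0)\le9r$ and ${\rm CV}(\hat\lambda)\le{\rm CV}(\lambda_0)$, we obtain $m(\hat\lambda)\le20r$.

If $J_k$ is not noisy, then $|\xi_{I_k}|^2>\pi_k(2-\pi_k)|\xi|^2\ge\frac43\pi_k|\xi|^2$. The weights $\pi_k$ of such indices therefore sum to at most $3/4$. The remaining indices have total weight at least $1/4$, so one of them satisfies $|h_{J_k,\hat\lambda}|\le2m(\hat\lambda)\le40r$.
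\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:refit} for $\lambda\ge\lambda_0$]
Put $h=h_{[N],\lambda}$, $u=h_{J,\lambda}$ and $n=|J|$. By \eqref{eq:kkt} and the monotonicity of $\partial\Psi$,
$$
\frac1N\inr{\xi-Gh,G(h-u)}\ge\frac1n\inr{\xi_J-G_Ju,G_J(h-u)}.
$$
By \eqref{eq:MQ}, $|G_Iw|\le2\sqrt{|I|}\,\|w\|_\rho$ for every $w$. Rearranging and bounding each term,
$$
\frac{|Gh|^2}N\le4\|u\|_\rho\|h\|_\rho+\Big(\frac r2+4\|u\|_\rho\Big)\|h-u\|_\rho.
$$
By \eqref{eq:cone}, $\|u\|_\rho\le164r$ and $\|h\|_\rho\le4(|h|+r)$. Hence $|Gh|^2/N\le Cr(|h|+r)$, and the second part of \eqref{eq:cone} gives $|h|\le Cr$.
\end{proof}

\subsection{Parameters below $\lambda_0$}

For $\nu\ge0$ and a standard Gaussian vector $g$ in $\R^d$, set
$$
D(\nu)=\E\max_{|u|=1}\big(\inr{g,u}-\nu\Psi(u)\big),\qquad\delta(\nu)=\max\Big\{\frac{D(\nu)}{\sqrt N},\,r\Big\}.
$$
Thus $D(\nu)$ is the part of the multiplier process that regularization at level $\nu$ leaves uncompensated. For a noisy $I$, put
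$$
V_I(\nu,h)=\frac{|\xi_I-G_Ih|+\nu\Psi(h)}{|\xi_I|}.
$$
The next proposition contains everything that is specific to Gaussian designs. It is proved in Section~\ref{sec:gordon}.

\begin{Proposition}\label{prop:G}
With probability at least $1-Ce^{-x}$, the following hold for every noisy $I$, every $\nu\ge0$ and every $h\in\R^d$.
\begin{itemize}
\item[(a)] $V_I(\nu,h)\ge1-12\,\delta(\nu)|h|$.
\item[(b)] If $v\in\R^I$ is a unit vector and $\inr{G_I^\top v,u}\le\nu\Psi(u)$ for all $u$, then
$$
\delta(\nu)\le\max\Big\{r,\ 8\big|v-\xi_I/|\xi_I|\big|\Big\}.
$$
\item[(c)] If $\delta(\nu)\le2^{17}r$, then $V_{[N]}(\nu,h)\ge1+5r|h|-Cr^2$.
\end{itemize}
\end{Proposition}

\begin{proof}[Proof of Lemma \ref{lem:refit} for $\lambda<\lambda_0$]
We work on the intersection of this event with \eqref{eq:MQ}; the argument is deterministic. Fix $\lambda<\lambda_0$ and drop it from the notation. Let $I$ be $J$ or $[N]$, and use the subscript $N$ for $[N]$.

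\medskip\noindent\textbf{Step 1: the effective parameter.}
Write $e=e_I$ and $e_0=e_{I,\lambda_0}$. By \eqref{eq:kkt} and monotonicity, $\inr{e/\lambda-e_0/\lambda_0,\,e_0-e}\ge0$. By the Cauchy--Schwarz inequality,
$$
\Big(\frac{|e|}\lambda-\frac{|e_0|}{\lambda_0}\Big)\big(|e_0|-|e|\big)\ge0,
\qquad\text{that is,}\qquad\frac\lambda{\lambda_0}|e_0|\le|e|\le|e_0|.
$$
By \eqref{eq:noisy} and \eqref{eq:oracle}, $|e_0|\ge|\xi_I|/2$. In particular $e\ne0$, and we may define
$$
\nu_I=\frac{n\lambda}{2|e|},\qquad v_I=\frac e{|e|},\qquad b_I=\frac{|e|}{|\xi_I|},\qquad P_I=\frac{\nu_I\Psi(h_I)}{|\xi_I|},\qquad\theta_I=1-\frac{\inr{v_I,\xi_I}}{|\xi_I|}.
$$
Then $V_I(\nu_I,h_I)=b_I+P_I$. The bounds on $|e|$, together with \eqref{eq:noisy} and \eqref{eq:oracle}, give
\begin{equation}\label{eq:apriori}
\frac{\nu_I\rho}{|\xi_I|}\le\frac{nr}{|\xi_I|^2}\le3r\qquad\text{and}\qquad b_N\le1+5r^2.
\end{equation}

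By \eqref{eq:kkt}, $G_I^\top v_I=\nu_Iz$ for some $z\in\partial\Psi(\hat t_I)$. By \eqref{eq:A2},
$$
\inr{z,h_I}\ge\Psi(\hat t_I)-\Psi(t^*)\ge\Psi(h_I)-\rho(|h_I|+r).
$$
Since $\inr{v_I,\xi_I}=|e|+\nu_I\inr{z,h_I}$, it follows from \eqref{eq:apriori} that
\begin{equation}\label{eq:primal}
b_I+P_I\le1-\theta_I+3r(|h_I|+r).
\end{equation}
A subgradient of a seminorm satisfies $\inr{z,u}\le\Psi(u)$ for all $u$. Also, $2\theta_I=|v_I-\xi_I/|\xi_I||^2$. So Proposition~\ref{prop:G}(b) yields
\begin{equation}\label{eq:dual}
\delta(\nu_I)^2\le\max\{r^2,128\,\theta_I\}\qquad\text{and}\qquad\delta(\nu_I)\le16.
\end{equation}

\medskip\noindent\textbf{Step 2: the effective parameter of $J$ is large.}
Since $|h_J|\le40r$, \eqref{eq:primal} and Proposition~\ref{prop:G}(a) give
$$
1-480\,\delta(\nu_J)r\le b_J+P_J\le1-\theta_J+123r^2.
$$
Hence $\theta_J\le603\,\delta(\nu_J)r$, and by \eqref{eq:dual}, $\delta(\nu_J)\le2^{17}r$. Proposition~\ref{prop:G}(c) now implies that
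\begin{equation}\label{eq:curv}
V_N(\nu_J,h_N)\ge1+5r|h_N|-Cr^2.
\end{equation}
If $\nu_N\ge\nu_J$, the left-hand side is at most $b_N+P_N$, and \eqref{eq:primal} gives $|h_N|\le Cr$.

\medskip\noindent\textbf{Step 3: the case $\nu_N<\nu_J$.}
Write $\nu_N=(1-a)\nu_J$ with $0<a<1$, and put $\delta_N=\delta(\nu_N)\ge r$. Observe that $\nu_I=(\lambda/2b_I)\cdot|I|/|\xi_I|$. Both samples use the same $\lambda$ and $J$ is noisy, so
\begin{equation}\label{eq:b}
b_J\le(1-a)b_N.
\end{equation}

Apply Proposition~\ref{prop:G}(a) to the \emph{training set}, at the effective parameter of the \emph{whole sample}:
$$
b_J+(1-a)P_J=V_J(\nu_N,h_J)\ge1-480\,\delta_Nr.
$$
This shows that $1-b_J\le P_J+480\,\delta_Nr$. Subtracting it from $b_J+P_J\le1+123r^2$ shows that $aP_J\le603\,\delta_Nr$. Therefore
\begin{equation}\label{eq:a}
a(1-b_J)\le C\delta_Nr.
\end{equation}
By \eqref{eq:b} and \eqref{eq:apriori}, $1-b_J\ge a-5r^2$. Since $\delta_N\le16$, we get $a^2\le Cr$, and so $a\le1/4$.

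Now exchange the roles of the two samples. The left-hand side of \eqref{eq:curv} is $b_N+P_N/(1-a)$. Multiplying by $1-a$,
$$
(1-a)b_N+P_N\ge1-a+\tfrac{15}4r|h_N|-Cr^2.
$$
Subtract this from \eqref{eq:primal} for $I=[N]$, and use $b_J\le b_N$ and \eqref{eq:a}:
$$
\theta_N+\tfrac34r|h_N|\le a(1-b_N)+Cr^2\le C\delta_Nr.
$$
In particular $\theta_N\le C\delta_Nr$, and \eqref{eq:dual} gives $\delta_N\le Cr$. The last display then shows that $|h_N|\le Cr$.
\end{proof}

\section{Examples}\label{sec:examples}

Throughout this section Assumption~\ref{ass} holds and $x\ge\log(eK|\Lambda|)$. Each conclusion is valid with probability at least $1-c_1e^{-x}$. We say that $\Lambda$ \emph{resolves} $\bar\lambda$ if it meets $[\bar\lambda,2\bar\lambda]$. A geometric grid of ratio at most $2$ resolves every value between its endpoints.

\medskip\noindent\textbf{Example: the ``true model'' of an arbitrary norm.}

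\begin{Corollary}\label{cor:true}
Let $R>0$ satisfy $R\ge\Psi(t^*)$. Suppose that $r$ satisfies \eqref{eq:range} and
\begin{equation}\label{eq:fixed}
\sigma\,\ell^*(R\cB\cap r\cE)\le\tfrac14c_0r^2\sqrt N.
\end{equation}
If $\Lambda$ resolves $r^2/(4R)$, then $\|\tcv-t^*\|_{L_2}\le c_2r$.
\end{Corollary}

\begin{proof}
Choose $\lambda_0\in\Lambda$ between $r^2/(4R)$ and $r^2/(2R)$. Then $\rho\le4R/r$, so $\rho\cB\cap\cE\subset(4/r)(R\cB\cap r\cE)$, which gives \eqref{eq:A1}. Since $2\Psi(t^*)\le\rho r$, condition \eqref{eq:A2} follows from the triangle inequality.
\end{proof}

The fixed point in \eqref{eq:fixed} is the benchmark of \cite{LM13,LM2}: it is the error bound for least squares over $R\cB$ when $R$ is known. Bounding the localized width by $R\ell^*(\cB)$ gives the rate
$$
\sigma\Psi(t^*)\frac{\ell^*(\cB)}{\sqrt N}+\frac{\sigma^2Kx}N
$$
for the squared error, whenever this quantity is at most $c\sigma^2$. The width estimates of \cite[Section 5]{LM2} therefore give rates for cross-validated Schatten-norm, max-norm, SLOPE and atomic-norm regularization.

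\medskip\noindent\textbf{Example: trace-norm regularization.}
Let $X$ be an $m\times T$ Gaussian matrix, with $\kappa^2{\rm Id}\preceq\Sigma\preceq{\rm Id}$ for the Frobenius inner product. Let $\Psi=\|\cdot\|_{S_1}$, and let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of $t^*$.

\begin{Corollary}\label{cor:trace}
Suppose that $\Lambda$ resolves $\sigma(\sqrt m+\sqrt T)/(c_0\sqrt N)$. Let $0\le s\le\min\{m,T\}$ and set
$$
r_s^2=\frac{\sigma^2s(m+T)}{\kappa^2N}+\sigma\sqrt{\frac{m+T}N}\sum_{j>s}\mu_j+\frac{\sigma^2Kx}N.
$$
If $r_s\le c\sigma$, then $\|\tcv-t^*\|_{L_2}\le Cr_s$.
\end{Corollary}

\begin{proof}
Let $\lambda_0$ be the grid point given by the hypothesis. By the Sudakov--Fernique inequality and the standard bound on the norm of a Gaussian matrix, $\ell^*(\cB)\le\sqrt m+\sqrt T$. So \eqref{eq:A1} holds for every $r$.

Let $t'$ be a best rank-$s$ approximation of $t^*$. Let $P$ and $Q$ be the projections onto its column and row spaces. Split any $h$ as $h_1+h_2$, where $h_2=({\rm Id}-P)h({\rm Id}-Q)$. Then $\Psi(t'+h_2)=\Psi(t')+\Psi(h_2)$. Moreover, $h_1$ has rank at most $2s$ and its Frobenius norm is at most that of $h$. Hence
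$$
\Psi(t^*+h)\ge\Psi(t^*)+\Psi(h)-\frac{2\sqrt{2s}}\kappa\|h\|_{L_2}-2\sum_{j>s}\mu_j.
$$
Thus \eqref{eq:A2} and \eqref{eq:range} hold for $r$ a sufficiently large absolute multiple of $r_s$.
\end{proof}

Suppose that $\kappa\sim1$, that $t^*$ has rank $s\ge1$, and that $Kx\lesssim s(m+T)$. Then the squared error is $\lesssim\sigma^2s(m+T)/N$ as soon as $N\ge Cs(m+T)$. This is the minimax rate for Gaussian noise \cite{CP,RT}.

\medskip\noindent\textbf{Example: group norms.}
Split $t$ into $M$ blocks $t_j\in\R^p$ and let $\Psi(t)=\sum_j|t_j|$. Suppose that $\kappa^2{\rm Id}\preceq\Sigma\preceq{\rm Id}$ and that $t^*$ has at most $s$ nonzero blocks, where $1\le s\le M$. Then \eqref{eq:A2} holds for every $\rho\ge2\sqrt s/\kappa$.

Put $y=\sqrt p+\sqrt{2\log(M/s)}$. For $h\in\sqrt s\,\cB\cap B_2$ and a standard Gaussian vector $g$,
$$
\inr{g,h}\le y\sqrt s+\Big(\sum_j(|g_j|-y)_+^2\Big)^{1/2},
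$$
and $\E(|g_j|-y)_+^2\le2s/M$ by concentration. With the Sudakov--Fernique inequality, this gives $\ell^*(\rho\cB\cap\cE)\lesssim\rho\sqrt{p+\log(eM/s)}$ for the same values of $\rho$. Hence, if $\Lambda$ resolves $C\sigma\sqrt{(p+\log(eM/s))/N}$, then
$$
\|\tcv-t^*\|_{L_2}^2\lesssim\frac{\sigma^2s\,(p+\log(eM/s))}{\kappa^2N}+\frac{\sigma^2Kx}N,
$$
provided that the right-hand side is at most $c\sigma^2$. For $\kappa\sim1$, the first term is the minimax rate of \cite{LPGT}.

\section{Failure for a subgaussian design}

Here we prove Theorem~\ref{thm:signs}. The norm offers two ways of fitting the noise. One uses a very large Euclidean block and is harmless, as with the ``junk features'' of \cite{ZSS}. The other uses a column that happens to equal the noise. The first is cheaper on half of the sample and the second on all of it.

Multiplying each observation by $\xi_i$, we may assume that $\xi=\one$. Put $\tau=N^{-1/4}$ and $d_2=2^{N+1}$, and let $d_1$ be large. For $t=(t_0,u,w)\in\R\times\R^{d_1}\times\R^{d_2}$ set
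$$
\Psi(t)=\tau|t_0|+\tfrac65\sqrt{d_1/N}\,|u|+\|w\|_1,\qquad t^*=(2\tau,0,0).
$$
Let $\Lambda=\{1.8\cdot2^j:|j|\le j_0\}$ and $\lambda_0=1.8\cdot2^{j_0}$. We have $\ell^*(\cB)\lesssim\sqrt N$ and $\Psi(t^*)=2\tau^2$. So if $j_0$ is a large absolute constant, the pair $(\lambda_0,2\sqrt{\lambda_0}\,\tau)$ is admissible. Write $\mu=\lambda/2$; on the grid, either $\mu\le0.9$ or $\mu\ge1.8$.

Write the design matrix of a sample of size $n\in\{N/2,N\}$ as $(y,A,B)$, according to the three blocks. Let $\bar y$ be the mean of the entries of $y$. If $N$ and then $d_1$ are large enough, the following hold with probability at least $3/4$:
\begin{itemize}
\item $|\bar y|\le\tau/100$ on both halves, and hence on the whole sample;
\item $\|AA^\top/d_1-{\rm Id}\|\le1/N$ for the whole sample, in operator norm;
\item for the whole sample, between $1$ and $40$ columns of $B$ are equal to $\pm\one$.
\end{itemize}
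The first two follow from Chebyshev's inequality and the law of large numbers. The number in the third is binomial with mean $4$. We work on this event.

For given data and $\lambda$, all minimizers have the same residual $e$. Put $\beta=|e|/\sqrt n$ and $h_0=t_0-2\tau$. The optimality conditions are
\begin{equation}\label{eq:kkt3}
\frac{\inr{y,e}}n\in\mu\tau\,\partial|t_0|,\qquad\frac{A^\top e}n\in\tfrac65\mu\sqrt{d_1/N}\,\partial|u|,\qquad\frac{B^\top e}n\in\mu\,\partial\|w\|_1.
\end{equation}
Up to a factor $1+O(1/N)$, the second condition requires $\beta\le\frac65\mu\sqrt{n/N}$, with equality if $u\ne0$. Note also that $\|B^\top e\|_\infty/n\le\beta$.

\medskip\noindent\textbf{Step 1: $\mu\ge1.8$.}
On any of the three samples, take $u=0$, $w=0$ and $h_0=\max\{\bar y-\mu\tau,-2\tau\}$. Then $\beta\le1+2\tau$, so \eqref{eq:kkt3} holds, with slack in the last two conditions. This point is therefore the unique minimizer, and $1.79\tau\le|h_0|\le2\tau$. That proves the bound at $\lambda_0$. If the training set is one half and $\bar y'$ is the mean on the other, the validation loss is $1-2\bar y'h_0+h_0^2\ge1+3\tau^2$.

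\medskip\noindent\textbf{Step 2: $\mu=0.9$, on half of the sample.}
Here $\beta\le0.85\mu$, so $w=0$. By \eqref{eq:kkt3}, $u=\gamma A^\top e/d_1$ for some $\gamma\ge0$. Hence
$$
f:=\one-h_0y=({\rm Id}+\gamma AA^\top/d_1)e.
$$
It follows that
$$
|\bar y-h_0|=\frac{|\inr{y,f}|}n\le(1+\gamma)\Big(\mu\tau+\frac\beta N\Big)
\quad\text{and}\quad
(1+\gamma)\Big(1-\frac1N\Big)\beta\le\frac{|f|}{\sqrt n}\le1+|h_0|.
$$
Either $\gamma=0$ or $\beta\ge0.848\mu$. In both cases $|\bar y-h_0|\le1.19\tau(1+|h_0|)$, and so $|h_0|\le1.21\tau$.

Let $A'$ be the corresponding block of the other half. Since $\|A'A^\top/d_1\|\le1/N$, we have $|A'u|/\sqrt n\le\gamma\beta/N\le2/N$. The validation loss is thus at most $1+2\tau^2$. Comparing with Step 1, cross-validation selects some $\mu\le0.9$.

\medskip\noindent\textbf{Step 3: $\mu\le0.9$, on the whole sample.}
Define $\alpha$ and $h_0$ by $\alpha-\bar yh_0=\mu$ and $\alpha\bar y-h_0=\mu\tau$. Then $\alpha=\mu(1+O(\tau^2))$ and $|h_0|\le1.1\mu\tau$, so $t_0>0$. Take $u=0$, and take $w$ supported on one of the columns $\pm\one$, with $Bw=(1-\alpha)\one$.

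The residual $e=\alpha\one-h_0y$ has positive entries, mean $\mu$, and $\beta\le1.1\mu$. Therefore \eqref{eq:kkt3} holds, with slack for $u$ and for every column of $B$ other than $\pm\one$. So every minimizer has $u=0$ and has $w$ supported on the columns $\pm\one$. Since $y$ is not a multiple of $\one$, every minimizer also satisfies $Bw=(1-\alpha)\one$. Thus
$$
\|\tcv-t^*\|_{L_2}\ge|w|\ge\frac{1-\alpha}{\sqrt{40}}\ge\frac1{100}.\eqno\square
$$

\section{Conclusions}

\begin{enumerate}
\item For Gaussian designs, ordinary $K$-fold cross-validation followed by refitting attains the rates of calibrated regularization for every norm, in the range \eqref{eq:range}. The only feature of the noise that enters the bound is its Euclidean norm.
\item The proof does not show that $\hat\lambda$ is close to $\lambda_0$, and it does not exclude overfitting. It shows that when overfitting is harmless on a training set, it is harmless on the whole sample. By Theorem~\ref{thm:signs}, this can fail for subgaussian designs.
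\item Some cases are not covered: leave-one-out cross-validation, noise that depends on the design, rates above the noise level, and the sampling design of matrix completion. The dimension in Theorem~\ref{thm:signs} is at least exponential in $N$, and we do not know whether a counterexample exists in polynomial dimension.
\end{enumerate}

\section{Proof of Proposition \ref{prop:G}}\label{sec:gordon}

We use Gordon's min--max theorem \cite{Go} in the following form. Let $S\subset\R^n$ and $U\subset\R^d$ be nonempty compact sets of unit vectors, and let $\psi$ be continuous on $S\times U$. If $W\in\R^{n\times d}$, $g'\in\R^n$ and $g\in\R^d$ have independent standard Gaussian entries, then
\begin{equation}\label{eq:gordon}
\E\min_{v\in S}\max_{u\in U}\big(\inr{v,Wu}+\psi(v,u)\big)\ge\E\min_{v\in S}\max_{u\in U}\big(\inr{g',v}+\inr{g,u}+\psi(v,u)\big).
\end{equation}
The same inequality applies to $W^\top$, with the roles of $u$ and $v$ exchanged.

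The function $D$ is continuous and non-increasing. Put $\omega(g)=\sup_{h\in\rho\cB\cap B_2}\inr{g,h}$. For a unit vector $u$ we have $\inr{g,u}\le\omega(g)(1+\Psi(u)/\rho)$, so
$$
D(\nu)\le\E\omega(g)+\max_{|u|=1}\Psi(u)\cdot\E\big(\omega(g)/\rho-\nu\big)_+.
$$
By \eqref{eq:hyp}, $\delta(\nu)=r$ for large $\nu$. Hence, for $j\ge0$ we may define
$$
r_j=2^jr,\qquad\nu_j=\min\{\nu\ge0:\delta(\nu)\le r_j\}.
$$
Then $D(\nu_j)\le r_j\sqrt N$, with equality when $\nu_j>0$.

For each noisy $I$ and each $j$, we exclude below at most three events, each of probability at most $\exp(-r_j^2N/4)$. By \eqref{eq:hyp}, their total probability is at most $C(K+1)e^{-2x}\le Ce^{-x}$. Fix a noisy $I$ and put $v_0=\xi_I/|\xi_I|$.

\medskip\noindent\textbf{Proof of (a).}
The vector $G_I^\top v_0$ is standard Gaussian. By concentration, outside an event of the stated probability,
$$
\inr{G_I^\top v_0,h}-\nu_j\Psi(h)\le2r_j\sqrt N\,|h|\qquad\text{for all }h.
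$$
Given $\nu$, let $j\ge0$ be minimal with $\delta(\nu)\le r_j$. Then $\nu\ge\nu_j$ and $r_j\le2\delta(\nu)$. Since $|\xi_I-G_Ih|\ge|\xi_I|-\inr{G_I^\top v_0,h}$, we get
$$
V_I(\nu,h)\ge1-\frac{4\delta(\nu)\sqrt N\,|h|}{|\xi_I|},
$$
and (a) follows from \eqref{eq:noisy}.

\medskip\noindent\textbf{Proof of (b).}
For $j$ with $\nu_j>0$, let $S_j$ be the set of unit vectors $v$ with $|v-v_0|\le r_j/4$. Put
$$
Z_j=\min_{v\in S_j}\max_{|u|=1}\big(\inr{v,G_Iu}-\nu_j\Psi(u)\big).
$$
By \eqref{eq:gordon},
$$
\E Z_j\ge D(\nu_j)+\E\min_{v\in S_j}\inr{g',v-v_0}\ge r_j\sqrt N-\tfrac14r_j\sqrt n\ge\tfrac34r_j\sqrt N.
$$
The variable $Z_j$ is a $1$-Lipschitz function of $G_I$. So $Z_j>0$ outside an event of the stated probability.

Let $v$ and $\nu$ be as in (b), and suppose that $\delta(\nu)>r$. Let $j$ be maximal with $r_j<\delta(\nu)$. Then $\nu<\nu_j$, so $\inr{v,G_Iu}-\nu_j\Psi(u)\le0$ for all $u$. Hence $v\notin S_j$, which means that $|v-v_0|>r_j/4\ge\delta(\nu)/8$.

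\medskip\noindent\textbf{Proof of (c).}
The function $V_{[N]}$ is non-decreasing in $\nu$, so it suffices to consider $\nu=\nu_{17}$. Put $L=2^{17}$ and $R=5(L+6)r$; since $c_0$ is small, $R\le1$. Let
$$
Z=\min_{|u|=1}\big(|\xi-RGu|+\nu R\,\Psi(u)\big).
$$
Write the Euclidean norm as a maximum over unit vectors and apply \eqref{eq:gordon} to $-G^\top$. This gives
$$
\E Z\ge\E|\xi+Rg'|-R\,D(\nu).
$$
Let $g''$ be the component of $g'$ orthogonal to $\xi$. By Jensen's inequality for the Euclidean norm in $\R^2$, and since $(\E|g''|)^2\ge N-2\ge N/2$,
$$
\E|\xi+Rg'|\ge\big(N+R^2(\E|g''|)^2\big)^{1/2}\ge\sqrt N\,(1+R^2/5).
$$
The variable $Z$ is an $R$-Lipschitz function of $G$. Hence, with probability at least $1-\exp(-r^2N/2)$, every $h$ with $|h|=R$ satisfies
$$
V_{[N]}(\nu,h)\ge1+R^2/5-(L+1)rR=1+5r|h|.
$$
The function $V_{[N]}(\nu,\cdot)$ is convex and equals $1$ at the origin. So the bound $1+5r|h|$ extends along rays to all $h$ with $|h|\ge R$. For $|h|\le R$, part (a) gives
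$$
V_{[N]}(\nu,h)\ge1-12LrR\ge1+5r|h|-(12L+5)rR.
$$
As $R$ is an absolute multiple of $r$, this proves (c).\hfill$\square$

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{BLLT} P. Bartlett, P. Long, G. Lugosi and A. Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci. USA} 117, 2020.
\bibitem{BCW} A. Belloni, V. Chernozhukov and L. Wang. Square-root lasso: pivotal recovery of sparse signals via conic programming. \emph{Biometrika} 98, 2011.
\bibitem{CP} E. Cand\`es and Y. Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{CJ} S. Chatterjee and J. Jafarov. Prediction error of cross-validated Lasso. arXiv:1502.06291.
\bibitem{CC} A. Chaudhuri and S. Chatterjee. A cross validation framework for signal denoising with applications to trend filtering, dyadic CART and beyond. arXiv:2201.02654.
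\bibitem{CLC} D. Chetverikov, Z. Liao and V. Chernozhukov. On cross-validated Lasso in high dimensions. \emph{Ann. Statist.} 49, 2021.
\bibitem{Go} Y. Gordon. Some inequalities for Gaussian processes and applications. \emph{Israel J. Math.} 50, 1985.
\bibitem{HB} N. Hamidi and M. Bayati. On low-rank trace regression under general sampling distribution. arXiv:1904.08576.
\bibitem{HM} D. Homrighausen and D. McDonald. Risk consistency of cross-validation with Lasso-type procedures. \emph{Statist. Sinica} 27, 2017.
\bibitem{KZSS} F. Koehler, L. Zhou, D. Sutherland and N. Srebro. Uniform convergence of interpolators: Gaussian width, norm bounds and benign overfitting. \emph{NeurIPS}, 2021.
\bibitem{LM13} G. Lecu\'e and S. Mendelson. Learning subgaussian classes: upper and minimax bounds. arXiv:1305.4825.
\bibitem{LM1} G. Lecu\'e and S. Mendelson. Regularization and the small-ball method I: sparse recovery. \emph{Ann. Statist.} 46, 2018.
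\bibitem{LM2} G. Lecu\'e and S. Mendelson. Regularization and the small-ball method II: complexity dependent error rates. \emph{J. Mach. Learn. Res.} 18, 2017. Section numbers refer to the arXiv version of August 2016.
\bibitem{LMi} G. Lecu\'e and C. Mitchell. Oracle inequalities for cross-validation type procedures. \emph{Electron. J. Stat.} 6, 2012.
\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. arXiv:1603.00897.
\bibitem{LPGT} K. Lounici, M. Pontil, S. van de Geer and A. Tsybakov. Oracle inequalities and optimal inference under group sparsity. \emph{Ann. Statist.} 39, 2011.
\bibitem{MM} L. Miolane and A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.} 49, 2021.
\bibitem{NRWY} S. Negahban, P. Ravikumar, M. Wainwright and B. Yu. A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers. \emph{Statist. Sci.} 27, 2012.
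\bibitem{OTH} S. Oymak, C. Thrampoulidis and B. Hassibi. The squared-error of generalized LASSO: a precise analysis. arXiv:1311.0830.
\bibitem{RT} A. Rohde and A. Tsybakov. Estimation of high-dimensional low-rank matrices. \emph{Ann. Statist.} 39, 2011.
\bibitem{St} M. Stojnic. A framework to characterize performance of LASSO algorithms. arXiv:1303.7291.
\bibitem{ZSS} L. Zhou, D. Sutherland and N. Srebro. On uniform convergence and low-norm interpolation learning. \emph{NeurIPS}, 2020.
\end{thebibliography}
\end{footnotesize}

\end{document}
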